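\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Span}{span}
\newenvironment{smallbmatrix}
{\left[\begin{smallmatrix}}{\end{smallmatrix}\right]}

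\title[The Kronecker structure of port-Hamiltonian pencils]
{A short derivation of the Kronecker structure of port-Hamiltonian pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study matrix pencils which represent the product of a maximally dissipative
and a maximally nonnegative linear relation. {\sc Gernandt}, {\sc Haller} and
{\sc Reis} \cite{GHR21} found a block triangular form for these pencils,
located their eigenvalues, and bounded their index and minimal indices. We
give a short proof of the complete theorem. The product has three elementary
properties which are inherited by every Kronecker block, and the theorem
follows by inspecting the blocks one at a time.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A port-Hamiltonian model describes separately how a physical system stores
energy and how this energy is exchanged and dissipated. For a linear system
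without inputs, both parts are given by linear relations, that is, by subspaces
$\Lc,\Dc\subseteq\K^n\times\K^n$, where $\K\in\{\R,\C\}$. The state $x$ and the
effort $e$ are subject to $(x,e)\in\Lc$ and $(e,\dot x)\in\Dc$. If
$E,A\in\K^{n\times m}$ represent the product of the two relations,
\begin{equation}\label{eq:product}
\Dc\Lc=\ran\begin{bmatrix}E\\A\end{bmatrix},
\end{equation}
then the model becomes the differential-algebraic equation
$\tfrac{\rm d}{{\rm d}t}Ez=Az$, whose solutions are governed by the Kronecker
form of the pencil $sE-A$.

This form was analyzed by {\sc Mehl}, {\sc Mehrmann} and {\sc Wojtylak}
\cite{MMW18} in the case where $\Dc$ is the graph of a dissipative matrix.
{\sc Gernandt}, {\sc Haller} and {\sc Reis} \cite[Thm.~6.6]{GHR21} treated all
maximally dissipative $\Dc$ and all maximally nonnegative $\Lc$. They obtained
a block triangular form of $sE-A$ and deduced, among other things, that the
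eigenvalues lie in the closed left half-plane and that the index is at most
two. Their bounds are attained, as the converse results in
\cite[Thm.~3.1]{MMW22} and \cite{FMPSW22} show. For regular systems, the index
bound was also derived by {\sc Mehrmann} and {\sc van der Schaft}
\cite{MvdS23}.

The proof in \cite{GHR21} constructs a structured range representation of
$\Dc\Lc$ and refines it by a series of block transformations. It then applies
structure theorems for positive real pencils, together with resolvent
estimates. The aim of this note is a proof which needs none of these steps. Of
the two factors we retain only the following three facts about their product.
\begin{center}
\fbox{\begin{minipage}{10.5cm}
\smallskip
\begin{itemize}
\item[(i)] The product is dissipative with respect to the energy
$\langle x,e\rangle$.
\item[(ii)] States of zero energy belong to the kernel of the product.
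\item[(iii)] The range condition $\ran E\subseteq\ran(E-A)$ holds.
\end{itemize}
\smallskip
\end{minipage}}
\end{center}
These facts survive arbitrary equivalence transformations and pass to diagonal
blocks. We may therefore start from the ordinary Kronecker form, without asking
what happens to $\Dc$ and $\Lc$ on the way. Fact (iii) excludes positive row
minimal indices, and (i) and (ii) give all remaining assertions, including the
block triangular form.

The ingredients have predecessors. The idea of testing the energy on vectors
supplied by the Kronecker form goes back to \cite{MMW18}, where it is combined
with deflating subspaces and a condensed form for the pencil representing
$\Lc$. Fact (i) is a Lyapunov inequality, see \cite{GH21} for such inequalities
in this context. Kronecker blocks were interpreted as chains of a linear
relation by {\sc Berger}, {\sc Trunk} and {\sc Winkler} \cite{BTW16}. Range
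conditions like (iii) are familiar from semigroup theory \cite{CL71}, and (iii)
is a linear variant of the theorem of {\sc Brezis} and {\sc Haraux}
\cite{BH76} on the range of a sum of monotone operators. None of these results
is invoked below. Besides elementary linear algebra, we only use the existence
of the Kronecker form, which is already needed to state the theorem.

Section~\ref{sec:pencils} fixes the notation for pencils. In
Section~\ref{sec:relations} we derive (i)--(iii) from the definitions, and
Section~\ref{sec:main} contains the theorem and its proof.

\section{Preliminaries on matrix pencils}\label{sec:pencils}

Pencils $sE-A$ and $S(sE-A)T$ with invertible $S\in\K^{n\times n}$ and
$T\in\K^{m\times m}$ are called \emph{equivalent}. By Kronecker's theorem
\cite[Chap.~XII]{Gan59}, every pencil $sE-A\in\K[s]^{n\times m}$ is equivalent
to a block diagonal pencil, its \emph{Kronecker form}, which consists of one
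block $sI-J$, with a possibly void square matrix $J$ over $\K$, and of blocks
of the types
\[
sN_k-I_k,\qquad sK_k-L_k,\qquad sK_k^\top-L_k^\top\qquad(k\geq1).
\]
Here $N_k\in\R^{k\times k}$ has ones on the first subdiagonal and zeros
elsewhere, and $K_k\coloneqq[I_{k-1},0]$, $L_k\coloneqq[0,I_{k-1}]$ are of size
$(k-1)\times k$. A block of the first type is a \emph{Jordan block at
$\infty$} of size $k$. Blocks of the second and third type carry the
\emph{column} and the \emph{row minimal index} $k-1$, respectively. For $k=1$
they contribute a zero column and a zero row. The \emph{index} is the largest
$k$ which occurs in a block of the first or third type, and it is zero if there
is no such block. The set $\sigma(E,A)$ of \emph{eigenvalues} and the
\emph{Jordan blocks at $\lambda\in\C$} are those of $J$, regarded as a complex
matrix. An eigenvalue is \emph{semi-simple} if all its Jordan blocks have size
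one.

A square pencil is \emph{regular} if $\det(sE-A)$ does not vanish identically.
It is \emph{positive real} if $(\lambda E-A)+(\lambda E-A)^*\geq0$ whenever
$\re\lambda>0$. This clearly holds if $E=E^*\geq0$ and $A+A^*\leq0$. The closed
left half-plane is denoted by $\overline{\C_-}$, and $u_1,u_2,\ldots$ are the
canonical unit vectors.

\section{Preliminaries on linear relations}\label{sec:relations}

We write $\langle x,y\rangle\coloneqq y^*x$, and all Hermitian forms are linear
in the first argument. For a positive or negative semi-definite Hermitian form
$b$ on a space $V$ and $w\in V$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
b(w,w)=0\quad\Longrightarrow\quad b(v,w)=b(w,v)=0\quad\text{for all }v\in V.
\end{equation}

A \emph{linear relation} is a subspace
$\cM\subseteq\K^n\times\K^n\cong\K^{2n}$, for instance the graph $\gr M$ of a
square matrix $M$. Its \emph{domain} $\dom\cM$ and its \emph{range} $\ran\cM$
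are its projections to the first and to the second component. \emph{Kernel},
\emph{inverse} and \emph{product} are given by
\begin{gather*}
\ker\cM\coloneqq\{x\mid(x,0)\in\cM\},\qquad
\cM^{-1}\coloneqq\{(y,x)\mid(x,y)\in\cM\},\\
\Dc\Lc\coloneqq\{(x,y)\mid(x,e)\in\Lc\text{ and }(e,y)\in\Dc
\text{ for some }e\in\K^n\},
\end{gather*}
and $\widehat+$ stands for the sum of subspaces of $\K^{2n}$. If
$\cM=\ran\begin{smallbmatrix}E\\A\end{smallbmatrix}$, then $\dom\cM=\ran E$ and
$\ker\cM=E\ker A$.

\begin{definition}[dissipative, nonnegative]
A linear relation $\cM$ is
\begin{itemize}
\item[(a)] \emph{dissipative}, if $\re\langle x,y\rangle\leq0$ for all
$(x,y)\in\cM$;
\item[(b)] \emph{nonnegative}, if $\langle x,y'\rangle=\langle y,x'\rangle$ and
$\langle x,y\rangle\geq0$ for all $(x,y),(x',y')\in\cM$.
\end{itemize}
It is \emph{maximally dissipative} (\emph{maximally nonnegative}) if it is
maximal with respect to inclusion among the dissipative (nonnegative)
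relations.
\end{definition}

Maximality enters only through the following well-known observation, cf.\
\cite[Chap.~1]{BHdS20} and \cite[Sec.~3]{GHR21}.

\begin{lemma}\label{lem:max}
Let $\cM\subseteq\K^{2n}$ be maximally dissipative or maximally nonnegative.
Then $(\ran\cM)^\perp\subseteq\ker\cM$ and $\dim\cM\geq n$.
\end{lemma}
\begin{proof}
Adding vectors from $(\ran\cM)^\perp$ to the first components of elements of
$\cM$ changes none of the scalar products in the definition. Hence
$\cM\,\widehat+\,((\ran\cM)^\perp\times\{0\})$ is again dissipative
(nonnegative), and by maximality it equals $\cM$. This proves the inclusion,
and $\dim\cM=\dim\ker\cM+\dim\ran\cM\geq n$ follows.
\end{proof}

We can now state and prove the three facts from the introduction.

\begin{proposition}\label{prop:three}
Let $\cM\coloneqq\ran\begin{smallbmatrix}E\\A\end{smallbmatrix}=\Dc\Lc$, where
$\Dc\subseteq\K^{2n}$ is maximally dissipative and $\Lc\subseteq\K^{2n}$ is
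maximally nonnegative. Then there is a positive semi-definite Hermitian form
$h$ on $\dom\cM$ such that the following holds.
\begin{itemize}
\item[\rm (P1)] $\re h(y,x)\leq0$ for all $(x,y)\in\cM$ with $y\in\dom\cM$.
\item[\rm (P2)] If $x\in\dom\cM$ and $h(x,x)=0$, then $x\in\ker\cM$.
\item[\rm (P3)] $\ran E\subseteq\ran(E-A)$.
\end{itemize}
\end{proposition}
\begin{proof}
We define $h$ on the larger space $\dom\Lc$ by
\[
h(f,x)\coloneqq\langle f,e\rangle=\langle g,x\rangle
\qquad\text{for }(f,g),(x,e)\in\Lc.
\]
The two expressions show that the value depends neither on $g$ nor on $e$, and
that $h$ is Hermitian. Moreover, $h(x,x)=\langle x,e\rangle\geq0$.

(P1): Choose $e$ with $(x,e)\in\Lc$ and $(e,y)\in\Dc$. Then
$\re h(y,x)=\re\langle y,e\rangle\leq0$.

(P2): By \eqref{eq:cs}, $\langle x,g\rangle=h(x,f)=0$ for all $(f,g)\in\Lc$.
Lemma~\ref{lem:max} gives $(x,0)\in\Lc$, and hence $(x,0)\in\Dc\Lc$.

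(P3): Equip $\K^{2n}$ with the nondegenerate Hermitian form
\[
[(e,y),(e',y')]\coloneqq\langle e,y'\rangle+\langle y,e'\rangle.
\]
It is positive semi-definite on $\Lc^{-1}$ and negative semi-definite on $\Dc$.
Thus $[w,w]=0$ for all $w\in\cN\coloneqq\Lc^{-1}\cap\Dc$. By \eqref{eq:cs},
both $\Lc^{-1}$ and $\Dc$ lie in the orthogonal space $\cN^{[\perp]}$ of $\cN$
with respect to this form. Since Lemma~\ref{lem:max} yields
$\dim(\Lc^{-1}\,\widehat+\,\Dc)\geq2n-\dim\cN=\dim\cN^{[\perp]}$, we obtain
\[
\Lc^{-1}\,\widehat+\,\Dc=\cN^{[\perp]}.
\]
Let $f\in\ran E\subseteq\dom\Lc$. Every $w=(e',x')\in\cN$ satisfies
$2h(x',x')=[w,w]=0$, so that $[(0,f),w]=h(f,x')=0$ by \eqref{eq:cs}. Therefore
$(0,f)\in\Lc^{-1}\,\widehat+\,\Dc$, that is, $(0,f)=(e,x)-(e,y)$ for some
$(x,e)\in\Lc$ and $(e,y)\in\Dc$. Then $(x,y)=(Ez,Az)$ for some $z$, and
$f=x-y=(E-A)z$.
\end{proof}

\section{Kronecker form of port-Hamiltonian pencils}\label{sec:main}

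The following statement is \cite[Thm.~6.6]{GHR21}, with the small supplement
that one may take $\tilde L_{21}=0$. Any block row or block column in
\eqref{eq:form} may be void.

\begin{theorem}\label{thm:main}
Suppose that $E,A\in\K^{n\times m}$ satisfy \eqref{eq:product}, where
$\Dc\subseteq\K^{2n}$ is maximally dissipative and $\Lc\subseteq\K^{2n}$ is
maximally nonnegative. Then, for suitable integers $n_1,\ldots,n_4\geq0$ and
invertible $S\in\K^{n\times n}$, $T\in\K^{m\times m}$,
\begin{equation}\label{eq:form}
S(sE-A)T=\begin{bmatrix}
s\tilde L_{11}-\tilde D_{11}&0&0&0&0&0\\
\tilde D_{21}&sI_{n_2}&0&0&0&0\\
s\tilde L_{21}&0&I_{n_3}&0&0&0\\
0&0&0&sI_{n_4}&-I_{n_4}&0\\
0&0&0&0&0&0
\end{bmatrix}
\end{equation}
with a regular and positive real pencil
$s\tilde L_{11}-\tilde D_{11}\in\K[s]^{n_1\times n_1}$ and
$\ker\tilde L_{11}\subseteq\ker\tilde L_{21}$. One can even achieve
$\tilde L_{21}=0$. Moreover, $sE-A$ has the following properties.
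\begin{itemize}
\item[\rm (a)] Every column minimal index is at most one.
\item[\rm (b)] Every row minimal index is zero.
\item[\rm (c)] $\sigma(E,A)\subseteq\overline{\C_-}$, and every eigenvalue in
${\rm i}\R\setminus\{0\}$ is semi-simple. No Jordan block at $0$ or at $\infty$
has size greater than two, and the index is at most two.
\end{itemize}
\end{theorem}
\begin{proof}
\emph{Step 1:} We show that each Kronecker block satisfies (P1)--(P3). Let $h$
be as in Proposition~\ref{prop:three}. Passing to an equivalent pencil
$S(sE-A)T$ replaces $\cM$ by $\{(Sx,Sy)\mid(x,y)\in\cM\}$, and (P1)--(P3)
remain true with the form $h(S^{-1}\cdot,S^{-1}\cdot)$. For a block diagonal
pencil, each of the spaces $\cM$, $\dom\cM=\ran E$, $\ker\cM$ and $\ran(E-A)$
is the direct sum of the corresponding spaces of the blocks. Hence each block
satisfies (P1)--(P3) with the restriction of the form to its own domain.
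Orthogonality of different blocks is not required for this. In Steps~2--4, the
symbols $E$, $A$, $\cM$ and $h$ refer to a single block.

\smallskip\noindent
\emph{Step 2:} We show that $k=1$ for each block $sK_k^\top-L_k^\top$. The
entries of every column of $E-A=K_k^\top-L_k^\top$ sum to zero. If $k\geq2$,
then $u_1\in\ran E$, which contradicts (P3).

\smallskip\noindent
\emph{Step 3:} We show that $k\leq2$ for each block $sN_k-I_k$ or $sK_k-L_k$.
Assume that $k\geq3$, and let $r\geq2$ be the number of rows of the block. In
both cases, the last three columns of $E$ are $u_{r-1},u_r,0$, and the last two
columns of $A$ are $u_{r-1},u_r$. Thus $u_{r-1},u_r\in\dom\cM$ and
$(u_r,u_{r-1}+tu_r)\in\cM$ for all $t\in\R$. By (P1),
\[
\re h(u_{r-1},u_r)+t\,h(u_r,u_r)\leq0\qquad\text{for all }t\in\R.
\]
Hence $h(u_r,u_r)=0$, and (P2) gives $u_r\in E\ker A$. This is impossible,
because $E\ker A$ equals $\{0\}$ in the first case and $\Span\{u_1\}$ in the
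second.

Steps 2 and 3 prove (a), (b) and the assertions of (c) on $\infty$ and on the
index.

\smallskip\noindent
\emph{Step 4:} We treat the block $sI-J$, for which $\cM=\gr J$ and $h$ is
defined on the whole space. After a similarity transformation over $\K$, the
form $h$ has the Gram matrix $\diag(I_p,0_{n_2})$. By (P2), the last $n_2$
columns of $J$ vanish. Together with (P1), this gives
\begin{equation}\label{eq:J}
J=\begin{bmatrix}J_{11}&0\\J_{21}&0\end{bmatrix},\qquad J_{11}+J_{11}^*\leq0.
\end{equation}
By the last inequality, $\|{\rm e}^{tJ_{11}}x\|^2$ is nonincreasing in $t$ for
every $x$. Consequently,
\[
\tfrac{\rm d}{{\rm d}t}{\rm e}^{tJ}=J{\rm e}^{tJ}
=\begin{bmatrix}J_{11}{\rm e}^{tJ_{11}}&0\\J_{21}{\rm e}^{tJ_{11}}&0\end{bmatrix}
\]
is bounded on $[0,\infty)$. So if $J$ has a Jordan block of size $k$ at
$\lambda\in\C$, then the functions
$\tfrac{\rm d}{{\rm d}t}(t^j{\rm e}^{\lambda t})$, $0\leq j<k$, are bounded on
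$[0,\infty)$. For $j=0$ this forces $\re\lambda\leq0$. Boundedness fails for
$j=1$ if $\lambda\in{\rm i}\R\setminus\{0\}$, and for $j=2$ if $\lambda=0$.
This completes the proof of (c).

\smallskip\noindent
\emph{Step 5:} We sort the blocks to obtain \eqref{eq:form}. Replace each block
$sN_2-I_2$ by
\[
G(s)\coloneqq\begin{bmatrix}0&1\\-1&0\end{bmatrix}(sN_2-I_2)
=\begin{bmatrix}s&-1\\1&0\end{bmatrix},
\]
which is regular and positive real (the same device appears in the proof of
\cite[Thm.~3.1]{MMW22}). By \eqref{eq:J}, these blocks and $sI-J$ form, after a
permutation, the first two block rows and columns of \eqref{eq:form}, with
\[
s\tilde L_{11}-\tilde D_{11}\coloneqq\diag(sI_p-J_{11},G(s),\ldots,G(s)),
\qquad\tilde D_{21}\coloneqq[-J_{21},0],
\]
and the pencil $s\tilde L_{11}-\tilde D_{11}$ is regular and positive real. The
blocks $sN_1-I_1=-1$ give $I_{n_3}$ after a change of sign, and the blocks
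$sK_2-L_2=[s,-1]$ give $[sI_{n_4},-I_{n_4}]$ after a permutation of columns. By
Steps 2 and 3, only zero rows and zero columns remain. Thus \eqref{eq:form}
holds with $\tilde L_{21}=0$.
\end{proof}

Assertion (b) can fail if $\Dc$ is not maximal.

\begin{example}
The relation $\Lc=\gr I_2$ is maximally nonnegative, and
$\Dc=\Span\{(u_1,u_2)\}\subseteq\K^4$ is dissipative. Here \eqref{eq:product}
holds with $E=u_1$ and $A=u_2$, and $sE-A=sK_2^\top-L_2^\top$ has the row
minimal index one.
\end{example}

We conclude by comparing the argument with the one in \cite{GHR21}.

\begin{remark}\leavevmode
\begin{itemize}
\item[(i)] In \cite{GHR21}, the form \eqref{eq:form} is constructed first
(Propositions~3.8 and~7.1 there), and (a)--(c) are derived from it. Both stages
rely on the known Kronecker structure of positive real pencils (Lemma~2.3
there). Above, no such result is used, and \eqref{eq:form} is a rearrangement
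of the Kronecker form in a basis adapted to $h$.
\item[(ii)] Maximality of $\Dc$ was needed only for (P3), and (P3) only in
Step~2. Hence (a) and the assertions of (c) on eigenvalues and Jordan blocks,
including those at $\infty$, hold for every dissipative $\Dc$, provided that
$\Lc$ is maximally nonnegative.
\item[(iii)] Maximality of $\Lc$ was also used for (P2). Without it, Jordan
blocks of size three at $\infty$ can occur, see \cite[Ex.~6.4]{GHR21}.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{BHdS20}
{\sc J.~Behrndt, S.~Hassi, and H.~de~Snoo}, {\em Boundary Value Problems, Weyl
Functions, and Differential Operators}, Monographs in Mathematics 108,
Birkh\"auser, Cham, 2020.

\bibitem{BTW16}
{\sc T.~Berger, C.~Trunk, and H.~Winkler}, {\em Linear relations and the
Kronecker canonical form}, Linear Algebra Appl., 488 (2016), pp.~13--44.

\bibitem{BH76}
{\sc H.~Brezis and A.~Haraux}, {\em Image d'une somme d'op\'erateurs monotones
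et applications}, Israel J. Math., 23 (1976), pp.~165--186.

\bibitem{CL71}
{\sc M.~G. Crandall and T.~M. Liggett}, {\em Generation of semi-groups of
nonlinear transformations on general Banach spaces}, Amer. J. Math., 93 (1971),
pp.~265--298.

\bibitem{FMPSW22}
{\sc T.~Faulwasser, B.~Maschke, F.~Philipp, M.~Schaller, and K.~Worthmann},
{\em Optimal control of port-Hamiltonian descriptor systems with minimal energy
supply}, SIAM J. Control Optim., 60 (2022); arXiv:2106.06571.

\bibitem{Gan59}
{\sc F.~R. Gantmacher}, {\em The Theory of Matrices, Vol.~II}, Chelsea, New
York, 1959.

\bibitem{GH21}
{\sc H.~Gernandt and F.~E. Haller}, {\em On the stability of port-Hamiltonian
descriptor systems}, 2021, arXiv:2105.08934.

\bibitem{GHR21}
{\sc H.~Gernandt, F.~E. Haller, and T.~Reis}, {\em A linear relation approach
to port-Hamiltonian differential-algebraic equations}, SIAM J. Matrix Anal.
Appl., 42 (2021); arXiv:2010.01936. Statement numbers refer to the arXiv
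version.

\bibitem{MMW18}
{\sc C.~Mehl, V.~Mehrmann, and M.~Wojtylak}, {\em Linear algebra properties of
dissipative Hamiltonian descriptor systems}, SIAM J. Matrix Anal. Appl., 39
(2018); arXiv:1801.02214.

\bibitem{MMW22}
{\sc C.~Mehl, V.~Mehrmann, and M.~Wojtylak}, {\em Matrix pencils with
coefficients that have positive semidefinite Hermitian part}, SIAM J. Matrix
Anal. Appl., 43 (2022); arXiv:2108.05566.

\bibitem{MvdS23}
{\sc V.~Mehrmann and A.~J. van der Schaft}, {\em Differential-algebraic systems
with dissipative Hamiltonian structure}, Math. Control Signals Systems, 35
(2023); arXiv:2208.02737.

\end{thebibliography}

\end{document}
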